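\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathsf D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\supp}{supp}

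\title{Thick subcategories for a skew-gentle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the thick subcategories of the perfect derived category of any finite-dimensional skew-gentle algebra over an algebraically closed field of characteristic not $2$.
They correspond to noncrossing partitions of the associated orbifold, in which every cone point is doubled, together with sets of parameters on disjoint simple closed curves.
We also give a geometric criterion for an object to lie in the thick subcategory generated by a given set of objects.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro sec}
In this paper, we determine all thick subcategories of $\per A$ for a skew-gentle algebra $A$.
Here $\per A$ is the category of perfect complexes, which is the bounded derived category when $A$ has finite global dimension.
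Its indecomposable objects are labelled curves on an orbifold with cone points of order $2$ \cite{Amiot,AB,LSV}, and categories of this kind also arise as Fukaya categories of orbifold surfaces \cite{AP,BW}.

The answer is stated in the universal cover of the orbifold, with two points placed over each cone point.
A noncrossing partition is an invariant family of non-overlapping convex sets, called blocks, whose corners are marked points or doubled cone points.
We show (Theorem~\ref{main}) that a thick subcategory amounts to a noncrossing partition together with some disjoint closed curves that stay clear of the blocks.
Each of these curves is labelled by a thick subcategory of representations of $\mathbb Z$ or of the infinite dihedral group.
Precise definitions are in Section~\ref{def sec}.

The classification rests on a membership criterion (Theorem~\ref{member}).
Apart from objects on closed curves that cross nothing, a set $\cS$ generates an object $X$ exactly when every way of cutting the cover that leaves $\cS$ intact also leaves $X$ intact.
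A cut may pass between the two copies of a cone point.
We prove the criterion by assigning a closed set of geodesics, with signs at cone points, to every complex of $A$-modules, however large.
No mapping cones are computed.

The closest earlier results concern gentle algebras, where there are no cone points.
Broomhead~\cite{Broomhead} classified the thick subcategories of discrete derived categories.
For gentle algebras of finite global dimension, Page~\cite{Page} classified the connected thick subcategories generated by finitely many string objects, leaving aside those generated only by bands.
With cone points, the answer was known in hereditary situations, such as type $D$ \cite{Bruning,IT} and weighted projective lines \cite{Elagin}.
We place no restriction on the orbifold, the global dimension or the generators.

Doubling a point to model noncrossing partitions is due to Athanasiadis and Reiner~\cite{AR} in the disk and to Reading~\cite{Reading} in symmetric marked surfaces.
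Our partitions are a variant of Reading's, in which a block need not contain a marked point and two blocks may share a boundary curve.
Lemma~\ref{hom} is a form of the known description of morphisms by crossings \cite{OPS}, with signs playing the part of the tags of \cite{FST}.
Detecting strings inside an arbitrary module is the idea of the functorial filtration method (see \cite{CB}), although we use finite subtrees in place of filtrations.

\subsection*{Organization of this paper}
Section~\ref{def sec} contains the definitions and the two main theorems.
Section~\ref{member sec} proves the membership criterion, and Section~\ref{nc sec} deduces the classification.
Section~\ref{ex sec} discusses some special cases.

\section{Curves, cuts, and noncrossing partitions}\label{def sec}
In this section, we fix the geometric model and state the results.
The field $k$ is algebraically closed of characteristic not $2$.
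We write $\Hom^*$ for morphisms of all degrees.

\begin{definition}[\emph{Skew-gentle algebra}]
Take a finite connected graph with at least one edge, allowing loops, multiple edges and \newword{legs} (edges attached at only one end).
Order the edge-ends at each vertex linearly.
Form a quiver with a vertex for each edge, an arrow from each edge-end to the next, and an additional loop $\sigma$ at each leg.
Set $ba=0$ when the arrows $a$ and $b$ use different ends of the edge between them.
At a leg, set $\sigma^2=1$ and $b\sigma a=0$.
The resulting algebras $A$ are the finite-dimensional \newword{skew-gentle algebras} with connected quiver \cite{AB,GP,LSV}.
(For the usual presentation, use the generators $b\sigma$ and $(1+\sigma)/2$ instead of $b$ and $\sigma$.)
\end{definition}

\begin{definition}[\emph{The universal cover}]
Thicken the graph to an oriented surface with a cone point of order $2$ at the free end of each leg.
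Slide each vertex to the boundary, between its last and first edge-ends.
Choose a complete hyperbolic structure $\HH/G$ in which the boundary components without vertices are cusps and the others are circles at infinity.
The graph lifts to a tree $T$ with geodesic edges and vertex set $V\subset\partial\HH$.
The set $V$ lies in the complement of the limit set $L(G)$, meets every component of this complement, and accumulates exactly on $L(G)$.
Its convex hull has finite area modulo $G$.
Each point of $L(G)$ is the limit of an end of $T$.
A parabolic point is the limit of two ends, and we choose one of them $G$-equivariantly.

Each \newword{cone point} $c\in\HH$ lies on an edge $e_c$ of $T$, which is reversed by the half-turn $\sigma_c\in G$.
We orient $\partial\HH$ so that $pq<pr$ at $p$ exactly when, moving forward from $p$, we meet $r$ before $q$.
The \newword{front} of a geodesic oriented from $x$ to $y$ is the side adjacent to the forward boundary arc from $x$ to $y$.
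\end{definition}

Let $\Lambda$ be the $k$-category whose objects are the edges of $T$, with a basis consisting of the identities and one morphism $e\to f$ whenever $e<f$ at a common vertex.
Two of the latter compose to a basis element if they belong to the same vertex, and to zero otherwise.
Then $A$-modules are the same as $G$-equivariant $\Lambda$-modules.
We write $P_e=\Lambda(e,-)$.
For a subtree $U$, let $\DD(U)$ be the derived category of all modules over the full subcategory of $\Lambda$ on the edges of $U$.
For $H\le G$ preserving $U$, let $\DD^H(U)$ be its equivariant version, with morphisms $\Hom_H$.
Thus $\DD^G(T)$ is the derived category of $A$.

A finite or infinite path $\pi$ in $T$ gives a complex $P_\pi$, defined up to shift.
It has one summand $P_e$ for each edge $e$ of $\pi$, and its differential consists of the basis maps between consecutive summands.
Elements of $G$ that preserve $\pi$ and its degrees act on $P_\pi$ by permuting summands.
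An involution that preserves $\pi$ always preserves its degrees.

\begin{definition}[\emph{Labelled curve}]
An \newword{arc} is a geodesic joining two points of $V$.
A \newword{closed curve} is the axis of a hyperbolic element of $G$ that preserves the degrees along its axis in $T$.
A \newword{curve} $\gamma$ is an arc or a closed curve.
It determines a path $\pi(\gamma)$ with the same endpoints and a complex $P_\gamma=P_{\pi(\gamma)}$.
Its stabilizer $G_\gamma$ is trivial or $\mathbb Z$ if $\gamma$ contains no cone point, and $\mathbb Z/2$ or $D_\infty$ otherwise.
Every geodesic through two cone points is a closed curve.

A \newword{labelled curve} is a pair $(\gamma,W)$, where $W$ is a finite-dimensional indecomposable $kG_\gamma$-module, taken up to isomorphism.
Its object is
\[X(\gamma,W)=\Ind_{G_\gamma}^G(P_\gamma\otimes W)\in\per A.\]
\end{definition}

We use the classification of indecomposables (\cite{BMM} and \cite[Theorem~1.1]{Amiot}) in the following form.
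Up to shift, the indecomposable objects of $\per A$ are the $X(\gamma,W)$, one for each $G$-orbit of labelled curves.
From now on, $\cS$ is a $G$-invariant set of labelled curves, and $\thick\cS$ is the thick subcategory generated by their objects.
We call $\cS$ \newword{tied} if each of its closed curves is crossed by some curve of $\cS$.

\begin{definition}[\emph{Double points and pieces}]
Over a cone point $c$ with $e_c=pp'$ we place two \newword{double points} $d_p$ and $d_{p'}$, which $\sigma_c$ exchanges.
Suppose $(\gamma,W)$ has $\dim W=1$ and $\gamma$ passes through $c$.
The half of $\gamma$ whose path leaves $e_c$ through $p$ is \newword{attached} to $d_p$ if $\sigma_c$ acts on $W$ by $+1$, and to $d_{p'}$ otherwise.

If $\gamma$ is an arc, or if $\gamma$ contains cone points and $\dim W=1$, then the cone points divide $\gamma$ into \newword{pieces}.
Each end of a piece is a point of $V$ or the double point to which it is attached.
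The group $G_\gamma$ is transitive on the pieces.
\end{definition}

\begin{definition}[\emph{Cut}]
A \newword{cut} is a geodesic $\delta$ with endpoints outside $V$, together with a $G_\delta$-invariant rule that places the two double points over each cone point of $\delta$ on opposite sides of $\delta$.

Replace each endpoint of $\delta$ outside $L(G)$ by the preceding point of $V$.
The two resulting points are joined by a path $\pi(\delta)$, possibly empty, and we put $P_\delta=P_{\pi(\delta)}$.
Let $K_\delta=G_\delta$ if $\delta$ contains a cone point, and $K_\delta=1$ otherwise.
The placement is equivalent to a character $\chi_\delta$ of $K_\delta$, as follows.
Given a cone point $c\in\delta$ and an endpoint $p$ of $e_c$, orient $\delta$ so that its path leaves $e_c$ through $p$.
Then $\chi_\delta(\sigma_c)=-1$ exactly when $d_p$ is placed in front.
This does not depend on the choice of $p$.
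\end{definition}

\begin{definition}[\emph{Avoiding a labelled curve}]\label{avoid def}
A cut $\delta$ \newword{avoids} $(\gamma,W)$ if
\begin{itemize}
\item $\delta$ and $\gamma$ are disjoint in $\HH$, or
\item they cross at a cone point, $\dim W=1$, and each half of $\gamma$ is on the same side of $\delta$ as the double point to which it is attached, or
\item they coincide, they contain cone points, and $\Ext^*_{kG_\gamma}(W,\chi_\delta)=0$.
\end{itemize}
It avoids $\cS$ if it avoids every element of $\cS$.
\end{definition}

\begin{definition}[\emph{Block}]
A \newword{block} is a closed convex set $B\subseteq\HH$ with a set of \newword{corners}, of one of two kinds.
\begin{itemize}
\item A \newword{thin} block is an arc, or a ray from a cone point to a point of $V$.
Its corners are its ends in $V$ and, for a ray, one double point over its initial point.
\item A \newword{fat} block has nonempty interior.
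Its corners are the points of $V$ in its closure and some double points over $\partial B$, at most one over each cone point.
We require $B$ to be the convex hull of its corners and the limit set of the stabilizer $G_B$ of the block.
\end{itemize}
A cut \newword{avoids} $B$ if $B$ lies in one of its closed half-planes and all corners of $B$ over the cut are placed on that side.
No block is contained in a cut, so this side is well defined.
\end{definition}

\begin{definition}[\emph{Noncrossing partition}]
A \newword{noncrossing partition} is a $G$-invariant set $\cP$ of blocks such that distinct blocks have disjoint relative interiors and no common corner, and no corner lies over the relative interior of a block.
(We do not record singletons, so $\cP$ may be empty.)
A cut avoids $\cP$ if it avoids every block.
A \newword{ring} of $\cP$ is a closed curve that meets the relative interior of no block and has no corner over it.

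A \newword{labelled noncrossing partition} consists of $\cP$, a $G$-invariant set $\cR$ of pairwise disjoint rings of $\cP$, and a $G$-equivariant choice, for each $\gamma\in\cR$, of a nonzero thick subcategory $\cU_\gamma$ of the bounded derived category of finite-dimensional $kG_\gamma$-modules.
\end{definition}

\begin{remark}\label{labels}
The labels are easy to list.
If $G_\gamma=\mathbb Z$, a thick subcategory is a subset of $k^\times$.
If $G_\gamma=D_\infty$, the modules decompose according to the eigenvalues $\lambda^{\pm1}$ of a generating translation.
There is a tube of rank $1$ for each pair with $\lambda\neq\pm1$, and a tube of rank $2$ for each of $\lambda=\pm1$.
A thick subcategory is a set of tubes of rank $1$ together with one of the six thick subcategories of each tube of rank $2$.
\end{remark}

Here are the main results.

\begin{theorem}\label{main}
The thick subcategories of $\per A$ are in bijection with the labelled noncrossing partitions.
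The subcategory corresponding to $(\cP,\cR,(\cU_\gamma))$ contains $X(\gamma,W)$ if and only if either
\begin{itemize}
\item $\gamma\in\cR$ and $W\in\cU_\gamma$, or
\item $\gamma$ is not a ring of $\cP$, and every cut that avoids $\cP$ avoids $(\gamma,W)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{member}
Suppose $\cS$ is tied.
Then $X(\gamma,W)\in\thick\cS$ if and only if
\begin{enumerate}
\item $\gamma$ is an arc or is crossed by a curve of $\cS$, and
\item every cut that avoids $\cS$ avoids $(\gamma,W)$.
\end{enumerate}
\end{theorem}

\section{Thick subcategories and cuts}\label{member sec}
In this section, we prove Theorem~\ref{member}.
We begin with finite subtrees, where everything is of type $A$.

\begin{definition}[\emph{Chord}]
The vertices of a finite subtree $U$ divide $\partial\HH$ into open \newword{gaps}.
A \newword{chord} $\kappa$ of $U$ is a pair of distinct gaps.
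If these gaps begin at $p$ and $q$, we put $P_\kappa=P_{pq}\in\DD(U)$.
A geodesic \newword{induces} $\kappa$ if it has an endpoint in each of the two gaps.
In the same way, a chord of a larger subtree may induce $\kappa$.
\end{definition}

\begin{lemma}\label{finite}
Let $U$ be a finite subtree and let $\delta$ be a geodesic with endpoints outside $V$.
\begin{enumerate}
\item Every object of $\DD(U)$ is a direct sum of shifts of the $P_\kappa$.
These are pairwise non-isomorphic up to shift, and $\Hom^*(P_\kappa,P_\kappa)=k$.
Every sufficiently long composite of non-isomorphisms between their shifts is zero.
\item For an arc $rs$, the space $\Hom^*(P_{rs},P_\delta)$ has dimension $1$ if $rs$ crosses $\delta$, and is zero otherwise.
\item $P_\delta|_U$ is a shift of $P_\kappa$ if $\delta$ induces $\kappa$, and is zero if $\delta$ induces no chord.
\end{enumerate}
\end{lemma}
\begin{proof}
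If $U$ has $n$ edges, its algebra is gentle and its quiver is a tree with $n$ vertices.
It is therefore derived equivalent to a path algebra of type $A_n$ \cite{AH,Happel}.
Over that path algebra, every complex is a sum of shifts of the $\binom{n+1}2$ indecomposable modules, $\Hom^*$ between two of these has dimension at most $1$, and long composites of non-isomorphisms vanish.
The $P_{pq}$ are $\binom{n+1}2$ distinct string complexes, so they are these indecomposables.
This proves (1).

Color $V$ properly in black and white, and orient each edge from black to white.
Orient each path so that it traverses its edges of even degree positively.
Then the class of $P_{rs}$ in the Grothendieck group is the $1$-chain of the path from $r$ to $s$.
Write $p^+$ for a point just after $p$.
We claim that the Euler form is
\begin{equation}\label{euler}
\langle P_{rs},P_{pq}\rangle=[\,s\text{ is in front of }p^+q^+\,]-[\,r\text{ is in front of }p^+q^+\,].
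\end{equation}
For single edges, this is the definition of $\Lambda$.
The right side is an algebraic intersection number, so both sides are bilinear, and the claim follows.
Since $\dim\Hom^*\le1$, we obtain (2) when $\pi(\delta)$ is finite.
If $\pi(\delta)$ is infinite, replacing it by a long finite subpath changes neither $P_\delta|_U$ nor the way the vertices of $U$ are separated.

For (3), apply (2) to the arcs joining the two ends of each gap of $U$.
A summand $P_\kappa$ of $P_\delta|_U$ is detected at exactly the two gaps of $\kappa$.
\end{proof}

If $\gamma$ is closed, the degrees along $\pi(\gamma)$ are bounded.
A \newword{window} is a finite subpath $\omega$ whose two extreme edges have maximal degree, so that $P_\omega$ is a subcomplex of $P_\gamma$.
The only window of an arc is its whole path.
If a complex $E$ is acyclic at every edge of $\pi(\gamma)$ outside $\omega$, then
\begin{equation}\label{window}
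\Hom^*(P_\gamma,E)=\Hom^*(P_\omega,E).
\end{equation}

\begin{lemma}\label{hom}
Let $(\gamma,W)$ be a labelled curve and let $\delta$ be a cut.
\begin{enumerate}
\item If $\gamma$ and $\delta$ have no common endpoint, then $\Hom^*(P_\gamma,P_\delta)$ has dimension $1$ if they cross, and is zero otherwise.
\item If they cross at a cone point $c$, then $\Hom^*_{\langle\sigma_c\rangle}(P_\gamma\otimes W,P_\delta\otimes\chi_\delta)=0$ if and only if $\delta$ avoids $(\gamma,W)$.
\item If $\gamma$ is closed, then $\Hom^*(P_\gamma,P_\gamma)=k$, and $\pi(\gamma)$ has vertices on both sides of $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), edges far out on $\pi(\gamma)$ do not cross $\delta$, so \eqref{window} and Lemma~\ref{finite} apply.

For (2), truncate both paths symmetrically and put $e_c$ in degree $0$ in both.
The involution $\sigma_c$ permutes the basis of the $\Hom$ complex and fixes only the identity of $P_{e_c}$.
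Its alternating trace is therefore $1$.
It follows that $\sigma_c$ acts on the line $\Hom^*(P_\gamma,P_\delta)$ by the scalar $\varepsilon=\langle P_\gamma,P_\delta\rangle$.
Let $p$ be the white end of $e_c$.
By \eqref{euler}, $\varepsilon=1$ exactly when the half of $\gamma$ leaving through $p$ is in front of $\delta$.

If $\dim W>1$, then $\sigma_c$ has both eigenvalues on $W$, and the space in (2) is nonzero.
If $\sigma_c$ acts on $W$ by $s$, the space is nonzero exactly when $\varepsilon s\chi_\delta(\sigma_c)=1$.
When all three signs are $+1$, our half of $\gamma$ is in front and its double point is not.
Changing any one sign switches whether they are on the same side.
This proves (2).

For (3), the inclusion of a window $P_\omega\to P_\gamma$ is not null-homotopic, since the differentials are radical.
By Lemma~\ref{finite}, it spans $\Hom^*(P_\omega,P_\gamma)$, and $\gamma$ separates the ends of $\omega$.
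Now pass to the limit over increasing windows.
\end{proof}

For $K\le G$ and $E\in\DD^K(T)$, adjunction and Mackey's formula give
\begin{equation}\label{mackey}
\Hom^*_G(X(\gamma,W),\Coind_K^GE)=\prod_{(\gamma',W')}\Hom^*_{K\cap G_{\gamma'}}(P_{\gamma'}\otimes W',E),
\end{equation}
where the product, taken degree by degree, runs over the $K$-orbits of translates of $(\gamma,W)$.
The translates of a curve are locally finite, so each $X(\beta,W')$ is also coinduced from $P_\beta\otimes W'$.
Distinct axes in a Fuchsian group have no common endpoint.
Thus Lemma~\ref{hom} has the following consequence.

\begin{lemma}\label{orth}
Let $\gamma$ be a closed curve.
If no translate of a curve $\beta$ meets $\gamma$, then there are no nonzero morphisms, in either direction or any degree, between objects on $\beta$ and objects on $\gamma$.
If no translate of $\gamma$ crosses $\gamma$, then
$\Hom^*_G(X(\gamma,W),X(\gamma,W'))=\Ext^*_{kG_\gamma}(W,W')$.
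\end{lemma}

\begin{proof}[Proof of necessity in Theorem~\ref{member}]
Suppose $X=X(\gamma,W)$ is in $\thick\cS$.
If (1) fails, then $\gamma$ is not a curve of $\cS$, because $\cS$ is tied.
Lemma~\ref{orth} then gives $\Hom^*_G(X,X)=0$, which is absurd.

Let $\delta$ be a cut avoiding $\cS$.
It cannot share exactly one endpoint with a closed curve $\alpha$ of $\cS$.
Indeed, some curve $\beta$ of $\cS$ crosses $\alpha$, and translates of $\beta$ along $\alpha$ would cross $\delta$ in infinitely many points.
These would be cone points, making $\delta$ an axis.

Put $Z=\Coind_{K_\delta}^G(P_\delta\otimes\chi_\delta)$.
The common stabilizer of two crossing geodesics is the stabilizer of the crossing point.
Hence \eqref{mackey} and Lemma~\ref{hom} show that $\Hom^*_G(-,Z)$ vanishes on $\cS$, and therefore on $X$.
By (1), if $\gamma=\delta$, then $\delta$ contains a cone point.
So the vanishing of the factor indexed by $(\gamma,W)$ in \eqref{mackey} implies that $\delta$ avoids $(\gamma,W)$.
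\end{proof}

For the converse, we must analyze arbitrary complexes.
We say that a chord $\kappa$ \newword{occurs} in $N\in\DD(U)$ if a shift of $P_\kappa$ is a summand of $N$.
By Lemma~\ref{finite}, for $U\subseteq U'$ and $N\in\DD(U')$, the chords occurring in $N|_U$ are those induced by chords occurring in $N$.

We also need chords of $U=\pi(\gamma)$ for a closed curve $\gamma$.
By Lemma~\ref{hom}(3) and periodicity, the vertices of $U$ divide the complement of the endpoints of $\gamma$ into gaps, each bounded by two vertices.
A chord is again a pair of gaps.
It occurs in $N$ if it occurs on one, and hence on every, finite subpath containing the ends of its gaps.

\begin{lemma}\label{split}
Let $U$ be a finite subtree or the path of a closed curve, and let $H\le G$ preserve $U$.
Let $N\in\DD^H(U)$, and let $\kappa$ be a chord with stabilizer $H_\kappa$.
Then
\[N\cong\Ind_{H_\kappa}^H(P_\kappa\otimes Y_\kappa)\oplus N',\]
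where $Y_\kappa$ is a graded $kH_\kappa$-module and $\kappa$ does not occur in $N'$.
\end{lemma}
\begin{proof}
The group $H_\kappa$ has order at most $2$.
Choose an $H_\kappa$-stable graded complement $Y_\kappa$ to the subspace of non-split maps in $\Hom^*(P_\kappa,N)$.
The category on $U$ has finite global dimension, since for a closed curve it has radical square zero and directed paths of bounded length.
So $P_\kappa$ has finite projective and injective resolutions involving finitely many edges.
Maps in either direction between $P_\kappa\otimes Y_\kappa$ and $N$ can therefore be computed on a large finite subtree.
There, Lemma~\ref{finite} shows that evaluation $P_\kappa\otimes Y_\kappa\to N$ has a retraction.
We average the retraction over $H_\kappa$.

Adjunction now gives $H$-equivariant maps
\[\Ind_{H_\kappa}^H(P_\kappa\otimes Y_\kappa)\longrightarrow N\longrightarrow\Coind_{H_\kappa}^H(P_\kappa\otimes Y_\kappa).\]
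The outer terms agree, because only finitely many translates of $P_\kappa$ are nonzero at any edge.
On cohomology at an edge, the composite is the identity plus a matrix of maps between finitely many distinct translates.
That matrix is nilpotent by Lemma~\ref{finite}(1), so the composite is an isomorphism.
By the choice of $Y_\kappa$, the chord $\kappa$ does not occur in the complementary summand.
\end{proof}

\begin{definition}[\emph{Support}]
Choose, $G$-invariantly, one point between every two consecutive points of $V$.
Together with $L(G)$, these points form a closed set $\Omega$ disjoint from $V$.
The \newword{support} $\supp M$ of $M\in\DD^G(T)$ is the set of geodesics $\delta$ with endpoints in $\Omega$ such that, for every finite subtree $U$, any chord induced by $\delta$ occurs in $M|_U$.
It is closed and $G$-invariant.

Suppose $\delta\in\supp M$ passes through a cone point $c$.
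A sign $s=\pm1$, viewed as a character of $\langle\sigma_c\rangle$, \newword{occurs at} $(\delta,c)$ if a shift of $(P_\delta\otimes s)|_U$ is a $\sigma_c$-equivariant summand of $M|_U$ for every finite $\sigma_c$-invariant subtree $U$.
By Lemma~\ref{split}, at least one sign occurs.
\end{definition}

\begin{lemma}\label{lift}
Every chord $\kappa$ occurring in $M|_U$, for $U$ finite, is induced by some $\delta\in\supp M$.
Suppose further that $\sigma_c$ preserves $U$ and $\kappa$, and that $E=P_\kappa\otimes(\pm1)$ is an equivariant summand up to shift.
Then $\delta$ can be chosen so that either $c\notin\delta$, or $E$ is a shift of $(P_\delta\otimes s)|_U$ for a sign $s$ occurring at $(\delta,c)$.
\end{lemma}
\begin{proof}
Exhaust $T$ by finite subtrees $U=U_0\subseteq U_1\subseteq\cdots$, and choose occurring chords $\kappa_i$ with $\kappa_0=\kappa$ and $\kappa_{i+1}$ inducing $\kappa_i$.
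Their gaps meet $\Omega$ in nested nonempty compact sets, which provide the endpoints of $\delta$.

For the second statement, take the $U_i$ invariant.
By Lemma~\ref{split}, $M|_{U_i}$ is equivariantly a sum of shifts of objects $P_{\kappa'}\otimes(\pm1)$ with $\kappa'$ invariant and $P_{\kappa'}\oplus P_{\sigma_c\kappa'}$ with $\kappa'$ not invariant.
Starting from $E$, choose at each stage such a summand whose restriction contains the previous one.
If the second kind appears, the first statement gives a $\delta$ that is not $\sigma_c$-invariant.
Otherwise we obtain an invariant $\delta$ and a constant sign.
\end{proof}

Suppose $\delta\in\supp M$ crosses $\gamma$.
We call the crossing \newword{harmless} for $(\gamma,W)$ if it is at a cone point $c$ and
$\Hom^*_{\langle\sigma_c\rangle}(P_\gamma\otimes W,P_\delta\otimes s)=0$ for every sign $s$ occurring at $(\delta,c)$.

\begin{proposition}\label{detect}
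Let $M\in\DD^G(T)$ and $X=X(\gamma,W)$.
\begin{enumerate}
\item If $\Hom^*_G(X,M)=0$, then all crossings of $\gamma$ with $\supp M$ are harmless.
\item If all crossings are harmless and $\gamma\notin\supp M$, then $\Hom^*_G(X,M)=0$.
\item If $\gamma$ is an isolated point of $\supp M$, then there is a complex $Y_\gamma$ of $kG_\gamma$-modules, independent of $W$, such that $\Hom^*_G(X,M)=\Ext^*(W,Y_\gamma)$ whenever all crossings are harmless.
For each cone point $c\in\gamma$, the eigenvalues of $\sigma_c$ on $H^*Y_\gamma$ are the signs occurring at $(\gamma,c)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $U=\pi(\gamma)$, $H=G_\gamma$ and $N=M|_U$.
Then $\Hom^*_G(X,M)$ is $\Hom^*_H(P_\gamma\otimes W,N)$.
The summand split off in Lemma~\ref{split} contributes
\begin{equation}\label{contribution}
\Hom^*_{H_\kappa}(P_\gamma\otimes W,P_\kappa\otimes Y_\kappa),
\end{equation}
which by \eqref{window} can be computed on a large $H_\kappa$-invariant window.

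For (1), let $\delta\in\supp M$ cross $\gamma$, and let $\kappa$ be the chord of $U$ that it induces.
Then $Y_\kappa\neq0$ and $\Hom^*(P_\gamma,P_\kappa)$ is a line.
Since \eqref{contribution} vanishes, $H_\kappa=\langle\sigma_c\rangle$ for some $c\in\gamma$, and $\sigma_c$ has only one eigenvalue on $Y_\kappa$.
If $\delta$ missed $c$, it would induce a non-invariant chord $\kappa'$ on a large invariant finite subtree.
The equivariant summand $P_{\kappa'}\oplus P_{\sigma_c\kappa'}$ would then restrict to give both eigenvalues.
So $\delta$ passes through $c$.
For each sign $s$ occurring at $(\delta,c)$, a shift of $P_\delta\otimes s$ is a summand of $P_\kappa\otimes Y_\kappa$ on the window.
Hence the crossing is harmless.

In (2) and (3), $\gamma$ is not a limit of other geodesics of $\supp M$.
This has two consequences when $\gamma$ is closed.
First, no geodesic of $\supp M$ shares exactly one endpoint with $\gamma$, since its $H$-translates would converge to $\gamma$.
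Second, only finitely many $H$-orbits of chords occur in $N$.
Otherwise, suitable translates of occurring chords would have their two gaps tending to the two endpoints of $\gamma$, and the geodesics given by Lemma~\ref{lift} would converge to $\gamma$.
Whether or not $\gamma$ is closed, we can thus apply Lemma~\ref{split} finitely often and be left with a summand $N'$ in which no chord of $U$ occurs.

If all crossings are harmless, then each term \eqref{contribution} vanishes.
This is clear if $\kappa$ does not cross $\gamma$.
If it does, then every geodesic of $\supp M$ inducing $\kappa$ crosses $\gamma$ at a cone point $c$.
This point is determined by $H_\kappa=\langle\sigma_c\rangle$.
By Lemma~\ref{lift}, each eigenvalue on $Y_\kappa$ comes from a sign occurring at some such $(\delta,c)$, and harmlessness gives the vanishing.

It remains to identify $N'$, which is zero if $\gamma$ is an arc.
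Let $\gamma$ be closed, take a chord occurring in $N'$ on a window, and lift it to larger and larger windows.
Each of its two gaps either stabilizes or shrinks to an endpoint of $\gamma$.
They cannot both stabilize, since no chord of $U$ occurs in $N'$.
If exactly one did, then Lemma~\ref{lift} and closedness would give a geodesic of $\supp M$ sharing exactly one endpoint with $\gamma$.
So the chord is induced by $\gamma$, and $\gamma\in\supp M$.
This proves (2).

In (3), we have shown that on each window $\omega$, the object $N'$ is a sum of shifts of $P_\gamma|_\omega$.
The multiplicity space is $\Hom^*(P_\omega,N')$.
By the proof of Lemma~\ref{hom}(3), the restriction maps between these spaces are isomorphisms.
So if $Y_\gamma=\RHom(P_\gamma,N')$, then evaluation $P_\gamma\otimes Y_\gamma\to N'$ is an isomorphism, and $\Hom^*_H(P_\gamma\otimes W,N')=\Ext^*(W,Y_\gamma)$.
On a large window, $\gamma$ is the only geodesic of $\supp M$ inducing its chord.
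That chord therefore arises only from $N'$, and Lemma~\ref{lift} gives the statement about eigenvalues.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{member}]
Suppose $X=X(\gamma,W)$ satisfies (1) and (2).
Let $M\in\DD^G(T)$ receive no nonzero maps from shifts of the objects of $\cS$.
We will show that $\Hom^*_G(X,M)=0$.
Then $X$ lies in the localizing subcategory generated by $\cS$, whose compact objects form $\thick\cS$ by Neeman's theorem \cite[Lemma~2.2]{Neeman}.
By Proposition~\ref{detect}(1), all crossings of $\supp M$ with $\cS$ are harmless.

First consider a closed curve $\delta\in\supp M$ that is crossed by a curve $\beta$ of $\cS$, necessarily at a cone point $c$.
Let $h\in G_\delta$ be a nontrivial translation.
A geodesic of $\supp M$ near $\delta$ crosses $\beta$ and $h\beta$ at cone points near $c$ and $hc$, so it equals $\delta$.
Thus $\delta$ is isolated and $Y_\delta$ is defined.
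By harmlessness, only one sign occurs at $(\delta,c)$, so $H^*Y_\delta$ is a sum of characters.
Since $kD_\infty$ is hereditary, $Y_\delta$ is a sum of shifts of characters.
Each of these characters makes $\delta$ a cut that avoids $\cS$.
For the curves of $\cS$ crossing $\delta$, this follows from harmlessness and Lemma~\ref{hom}(2).
For those equal to $\delta$, it follows from Proposition~\ref{detect}(3).

Now take any $\delta\in\supp M$ and, if $\delta$ contains cone points, prescribe an occurring sign at one of them.
We claim that $\delta$ can be made a cut that avoids $\cS$ and has the prescribed sign.
If $\delta$ is a curve of $\cS$, then it is closed and $\cS$ is tied, so we take a suitable character in $Y_\delta$.
Otherwise, any character with occurring signs at all cone points will do.

By (2), all of these cuts avoid $(\gamma,W)$, so all crossings of $\supp M$ with $\gamma$ are harmless.
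If $\gamma\notin\supp M$, we finish by Proposition~\ref{detect}(2).
If $\gamma\in\supp M$, then $\gamma$ is closed, and by (1) it is crossed by a curve of $\cS$.
Each character $\chi$ in $Y_\gamma$ gives a cut avoiding $\cS$, so $\Ext^*(W,\chi)=0$ by (2).
We finish by Proposition~\ref{detect}(3).
\end{proof}

\section{Noncrossing partitions and cuts}\label{nc sec}
In this section, we show that tied sets and noncrossing partitions determine the same sets of cuts, and we deduce Theorem~\ref{main}.

\begin{lemma}\label{pieces}
If $(\gamma,W)$ is divided into pieces, then a cut $\delta$ avoids it if and only if the two ends of each piece are on the same side of $\delta$.
\end{lemma}
\begin{proof}
This restates Definition~\ref{avoid def} unless $\delta=\gamma$.
In that case, let a piece join $c_0$ to $c_1$, and orient $\gamma$ from $c_0$ to $c_1$.
Its end over $c_0$ is in front exactly when $W$ and $\chi_\delta$ differ on $\sigma_{c_0}$.
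At $c_1$ the relevant orientation is reversed, so the other end is in front exactly when they agree on $\sigma_{c_1}$.
The ends are thus on the same side exactly when the characters agree on just one of the two involutions.
By the Mayer--Vietoris sequence for $\langle\sigma_{c_0}\rangle*\langle\sigma_{c_1}\rangle$, this is the condition $\Ext^*(W,\chi_\delta)=0$.
\end{proof}

\begin{lemma}\label{sides}
Let $B$ be a fat block of a noncrossing partition.
Then $\partial B$ is a union of \newword{sides}, each of which is a geodesic segment joining consecutive corners or an axis with no corner of $B$ over it.
If a cone point $c$ lies inside a side, then no block has a corner over $c$, and $\partial B$ contains a whole closed curve through $c$.
\end{lemma}
\begin{proof}
The interior of $B$ modulo $G_B$ embeds in the convex hull of $V$ modulo $G$, so it has finite area.
Hence $G_B$ is finitely generated, and the convex hull of its limit set is bounded by axes \cite[Chapter~10]{Beardon}.
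Since blocks share no corners, the corners of $B$ form finitely many $G_B$-orbits and accumulate only on $L(G_B)$.
This gives the first statement.

Let $c$ lie inside a side $s$.
Then $B$ and $\sigma_cB$ lie on opposite sides of $s$ and cover a neighborhood of $c$.
If $s$ had an end in $V$, its geodesic would contain no other cone point, and both endpoints of that geodesic would be corners of both blocks.
So $s$ lies on an axis.
No block is contained in an axis, so no block has a corner over $c$.
The same holds for every cone point inside $s$ or $\sigma_cs$, and therefore $\sigma_cs=s$.
If $s$ has an end $c_0$, then $B$ and $\sigma_cB$ use the two double points over $c_0$, so $\sigma_cB=\sigma_{c_0}B$.
Thus a translation along the axis preserves $B$.
\end{proof}

\begin{lemma}\label{enough}
Let $B$ be a block of a noncrossing partition $\cP$.
Then $B$ is the intersection of the closed half-planes that contain it and are bounded by cuts avoiding $\cP$.
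Every cone point $c$ in the relative boundary of $B$ lies on such a cut.
A double point over $c$ is a corner of $B$ if and only if all such cuts through $c$ place it on the side of $B$.
\end{lemma}
\begin{proof}
We construct cuts along each side $s$ of $B$, regarding a thin block as a side of itself in two ways.

Suppose $s$ has an end $p\in V$, and extend $s$ to a geodesic $pq$.
If $s=pq$, move $p$ and $q$ slightly away from $B$.
If $s$ ends at a cone point $c$, rotate $pq$ slightly about $c$, moving $p$ away from $B$, and place the corner of $B$ on the side of $B$.
Here the angle of $B$ at $c$ is less than $\pi$, since otherwise $q$ would be a corner of both $B$ and $\sigma_cB$.
So the new cut avoids $B$, and in the second case also $\sigma_cB$.
The move can be made so small that it sweeps out no new cone points and no new points of $V\cup L(G)$.
Another block that is not avoided would then have extreme points strictly on both sides of $pq$.
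Its relative interior would cross $pq$, which is impossible in a noncrossing partition.

Otherwise $s$ lies on an axis $\delta$, which is covered by the $G_\delta$-translates of $s$.
So the relative interior of no block crosses $\delta$.
Place each corner over $\delta$ on the side of its block.
This is consistent, because the double points over a cone point $c$ belong to blocks exchanged by $\sigma_c$.
On each remaining $G_\delta$-orbit of cone points, both placements give cuts avoiding $\cP$.
Together with Lemma~\ref{sides}, these cuts prove all three statements.
\end{proof}

\begin{proposition}\label{unique}
A noncrossing partition is determined by the set of cuts that avoid it.
\end{proposition}
\begin{proof}
Suppose the same cuts avoid $\cP$ and $\cQ$, and let $B\in\cP$.
Say that $B'\in\cQ$ \emph{touches} $B$ if their relative interiors meet, or they share a corner, or a corner of one lies over the relative interior of the other.
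In that case $B$ and $B'$ are on the same side of every avoiding cut, so they are the same block by Lemma~\ref{enough}.

Suppose no block of $\cQ$ touches $B$.
We find a cut that avoids $\cQ$ but not $B$.
If $B$ has a corner $p\in V$, take a small geodesic around $p$.
If $B$ has no corners, take an axis in its interior.
Otherwise, $B$ has a side on an axis $\delta$ ending at a corner $d$.
No block of $\cQ$ crosses $\delta$, since $\delta$ is covered by translates of that side.
Neither $d$ nor its partner is a corner in $\cQ$.
Place the corners of $\cQ$ over $\delta$ on the sides of their blocks, and place $d$ on the side away from $B$.

Each case is a contradiction, so $\cP\subseteq\cQ$.
By symmetry, $\cP=\cQ$.
\end{proof}

\begin{proposition}\label{fill}
For each noncrossing partition $\cP$, there is a tied set $\cS$ that is avoided by the same cuts.
\end{proposition}
\begin{proof}
Let $B$ be a block with at least one corner, so that $B$ is the closed convex hull of its corners.
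Call the corners, and the double points over the relative interior, the \emph{nodes} of $B$.
Put into $\cS$ every labelled curve that has a piece joining two nodes of $B$.
Any two nodes are joined by a chain of such pieces.
To see this, subdivide the segment between them at its cone points.
This works unless the nodes lie over the same cone point, or the segment meets a cone point inside a side.
In the first case, go by way of a corner.
In the second, the segment lies on an axis contained in $\partial B$, by Lemma~\ref{sides}, and we go by way of a corner off that axis.

By Lemma~\ref{pieces}, a cut avoiding $\cP$ avoids these labelled curves, and a cut avoiding these labelled curves avoids $B$.
If one of the pieces lies on a closed curve $\gamma$, then a chain from it to a corner off $\gamma$ provides a curve of $\cS$ crossing $\gamma$.

Now let $B$ have no corners, so that $G_B$ is non-elementary.
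Put into $\cS$ all closed curves in the interior of $B$, with all labels.
It suffices to show that every geodesic $\delta$ meeting the interior of $B$ is crossed by one of them.
Let $F\le G_B$ be torsion-free of finite index.
Choose hyperbolic elements $g,a\in F$ with distinct axes, such that the axis of $g$ is interior to $B$ and crosses $\delta$.
For large $n$, the elements $u=g^nag^{-n}$ and $v=g^{-n}ag^n$ have disjoint axes in $T$.
The path joining these axes contains a long stretch of the axis of $g$.
The commutator $uvu^{-1}v^{-1}$ translates a line of $T$ containing this path.
One period of the line makes each turn, modulo $F$, equally often in both directions, so the commutator preserves degrees.
Its axis in $\HH$ is therefore a closed curve, and it converges to the axis of $g$ as $n$ grows.
\end{proof}

\begin{proposition}\label{hull}
For each tied set $\cS$, there is a noncrossing partition $\cP$ that is avoided by the same cuts.
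\end{proposition}
\begin{proof}
Call a cut \emph{good} if it avoids $\cS$.
We break each $(\gamma,W)\in\cS$ into \emph{strands}, each with a set of \emph{nodes}.
\begin{itemize}
\item If $(\gamma,W)$ has pieces, these are the strands, and their ends are the nodes.
\item If it has no pieces and no good cut lies on $\gamma$, then $\gamma$ is a strand without nodes.
\item Otherwise, there are two strands, one copy of $\gamma$ for each side.
The nodes of a copy are the double points that all good cuts on $\gamma$ place on that side.
\end{itemize}
In the last case, a curve of $\cS$ crosses $\gamma$ at a cone point and dictates the placement there.
So both copies have nodes, and there are at most two good cuts on $\gamma$.
In all cases, a strand and its nodes lie on a definite side of each good cut.

Call two strands equivalent if they are on the same side of every good cut.
Strands are equivalent if they share a node or cross away from the cone points.
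For each equivalence class, let $B$ be the closed convex hull of its strands.
Let the corners of $B$ be those nodes of the class that are not over the relative interior of $B$.

We check that $B$ is a block.
If both double points over $c$ are nodes of the class, then $\sigma_c$ preserves $B$, so $c$ is in the relative interior.
Next, $B$ is not contained in a closed curve $\gamma$.
Indeed, each strand on $\gamma$ contains a point $x$ where a curve $\beta$ of $\cS$ crosses $\gamma$.
If no good cut passes through $x$, the strand is equivalent to a strand of $\beta$.
If a good cut does, then $x$ is a cone point, and all strands of $\gamma$ and $\beta$ through $x$ have nodes over $x$.
By symmetry under $\sigma_x$, our strand shares a node with a strand of $\beta$.
It follows that $B$ is a thin block if its interior is empty.
In general, the nodes of the class form finitely many orbits under its stabilizer, so they accumulate only on the limit set of that stabilizer.
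This limit set also contains the endpoints of all strands that are whole closed curves.
So $B$ is a fat block if its interior is nonempty.

Distinct classes share no node and are separated by a good cut.
Hence the blocks form a noncrossing partition $\cP$, and every good cut avoids $\cP$.

Conversely, let $\delta$ avoid $\cP$.
By Lemma~\ref{pieces}, it avoids the elements of $\cS$ that have pieces.
Any other element $(\gamma,W)$ lies in a block, so $\delta$ does not cross $\gamma$.
It remains to consider $\delta=\gamma$.
If $\gamma$ were a strand without nodes, it would be invariant under a half-turn or be crossed away from the cone points by an equivalent strand.
Either way it would meet the interior of its block, which $\delta$ does not.
So $\gamma$ carries good cuts, and $\delta$ agrees with them wherever they all agree with one another.
They all agree on at least one of the two $G_\gamma$-orbits of cone points, so $\delta$ is one of them.
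\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose a tied set $\cS$ and a noncrossing partition $\cP$ are avoided by the same cuts.
Then a closed curve $\gamma$ is a ring of $\cP$ if and only if no curve of $\cS$ crosses it, because both conditions say that every cut on $\gamma$ is an avoiding cut.

Given a thick subcategory $\cT$, consider all labelled curves whose objects are in $\cT$.
Let $\cR$ be the set of closed curves among them that are crossed by none of them.
The remaining labelled curves form a tied set.
Propositions~\ref{hull} and~\ref{unique} attach to this set a unique noncrossing partition $\cP$, and $\cR$ consists of pairwise disjoint rings of $\cP$.
For $\gamma\in\cR$, let $\cU_\gamma$ be the preimage of $\cT$ under the exact functor $X(\gamma,-)$.
This defines a labelled noncrossing partition.

Given a labelled noncrossing partition, choose $\cS$ as in Proposition~\ref{fill}.
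Let $\cT$ be generated by $\cS$ and the images of the $\cU_\gamma$.
By Lemma~\ref{orth}, $\cT$ is the orthogonal sum of $\thick\cS$ and one copy of $\cU_\gamma$ for each orbit in $\cR$.
By Theorem~\ref{member}, its indecomposables are as stated in Theorem~\ref{main}.
In particular, $\cT$ does not depend on the choice of $\cS$, and the second construction undoes the first.

For the other composite, note that every cut on a ring avoids all labelled curves in $\thick\cS$.
So none of these curves crosses a ring, while each closed one among them is crossed by $\cS$.
The first construction therefore recovers $\cR$ and the $\cU_\gamma$.
The labelled curves in $\thick\cS$ are avoided by the same cuts as $\cS$, so it also recovers $\cP$, by Proposition~\ref{unique}.
\end{proof}

\section{Types $D$ and $\widetilde D$, and self-crossing bands}\label{ex sec}
In this section, we look at what the theorems say in three situations.

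\subsection{Type $D$}
Suppose the orbifold is a disk with one cone point and $n-1$ marked points.
Then $G=\mathbb Z/2$, the algebra is derived equivalent to a path algebra of type $D_n$, and there are no closed curves.
The noncrossing partitions are the centrally symmetric noncrossing partitions of a $(2n-2)$-gon with doubled center, as in \cite{AR}.
Theorem~\ref{main} thus gives the type $D$ case of \cite{Bruning,IT}.

\subsection{Type $\widetilde D$}
Suppose the orbifold is a disk with two cone points.
Then $G=D_\infty$, and its axis $\gamma$ is the only closed curve.
If $\gamma$ is a ring of $\cP$, then the objects on $\gamma$ can be chosen freely from the list in Remark~\ref{labels}.
Suppose instead that some block contains $\gamma$ in its boundary and has a corner over $\gamma$.
Then $\gamma$ is not a ring and no avoiding cut crosses it.
Since the characters lie in the tubes of rank $2$, the subcategory contains every tube of rank $1$ on $\gamma$.

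\subsection{Self-crossing bands}
Let $\gamma$ be a closed curve that misses the cone points and crosses one of its translates.
The orbit of $(\gamma,W)$ is tied, and the cuts that avoid it do not depend on $W$.
By Theorem~\ref{member}, all of the objects $X(\gamma,W)$ generate the same thick subcategory.
Its blocks have no corners, and it contains every object on every closed curve in the interior of a block.

\end{document}
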